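\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Spontaneous Skyrmion Ground States of Soft Chiral Magnets\\ Set In as Three-Dimensional Textures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The model of R\"o\ss ler, Bogdanov and Pfleiderer for chiral magnets with a reduced longitudinal stiffness, $\eta<1$, is analysed without restricting the form of the magnetization. For every $0<\eta<1$ it is proved that three-dimensional textures order at a strictly higher temperature than any arrangement of parallel skyrmion tubes, and that the tubes order above the helix. Near their own onset, parallel tubes are not even metastable in the bulk. The ordering temperature is enclosed between closed-form bounds, and its leading correction for small $\eta$ is found exactly. The helix is shown to be the exact ground state below a single transition temperature, whose distance from the helical ordering temperature is of order $(1-\eta)/\eta$. The bounds are evaluated for MnSi.
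\end{abstract}

\maketitle

\section{Outline}

R\"o\ss ler, Bogdanov and Pfleiderer \cite{rbp,supp} predicted that a chiral ferromagnet forms skyrmion ground states in zero field when the ratio $\eta$ of longitudinal to transverse stiffness is below one. Their evidence was numerical, for cylindrical tubes and for a two-dimensional square lattice. They expected tubes to be the building blocks in the bulk as well, with an energy cost for bending or terminating them. Their analytical limit on the ordering temperature does not depend on $\eta$.

Later numerical studies of this model dealt with two-dimensional textures \cite{leonov}. Three-dimensional crystals were favoured within variational families for models with different, higher-order couplings \cite{binz,fischer}. Rigorous results concern $\eta=1$, where the helix is a ground state \cite{wright} and planar lattices bifurcate from the paramagnet \cite{li}. We know of no earlier comparison of all textures for $\eta<1$.

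Section \ref{model} states the results. Section \ref{bounds} derives bounds on the ordering temperature. In section \ref{tubes} we prove the main result, the instability of skyrmion tubes for all $\eta<1$. Section \ref{range} treats the temperature range of the textures. Real materials are considered in section \ref{real}, and the implications and limits of the results in section \ref{broad}.

\section{Ordering temperatures and ground states of the model}
\label{model}

We write $\m=u\n$ with $|\n|=1$. The free energy density of Ref.~\cite{rbp} for a cubic magnet is
\[
Au^2|\nabla\n|^2+\eta A|\nabla u|^2+D\,\m\cdot\curl\m+a(T-T_C)u^2+bu^4 .
\]
We take $D>0$, measure lengths in units of $2A/D$, and rescale the amplitude. This gives
\begin{equation}
f=q+tu^2+\tfrac12u^4,\qquad q=u^2|\nabla\n|^2+\eta|\nabla u|^2+2\,\m\cdot\curl\m .
\label{f}
\end{equation}
Here $t=(T-T_C)/(T_h-T_C)$, and $T_h=T_C+D^2/(4Aa)$ is the ordering temperature of the helix. The upper limit $T_D$ of Refs.~\cite{rbp,supp} is $t=2$.

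A \emph{texture} is a statistically homogeneous field, locally in $H^1$, with $\av{|\nabla\m|^2+u^4}<\infty$. This includes amorphous states, and lattices with a random origin. Averages of derivatives vanish, and we put $\|X\|^2=\av{|X|^2}$. Where $u=0$ one has $\nabla\m=0$ almost everywhere, and $u\nabla\n$ is set to zero there. A texture is \emph{planar} if it does not depend on $z$. Since $f$ is isotropic, this covers every arrangement of parallel straight tubes. Let
\[
K=\av{u^2|\nabla\n|^2+\eta|\nabla u|^2},\quad C=-\av{\m\cdot\curl\m},\quad N=\av{u^2},\quad P=\av{u^4},
\]
and $\tau[\m]=(2C-K)/N$. For $d=1,2,3$, let $\tau_d$ be the supremum of $\tau[\m]$, and $e_d(t)$ the infimum of $\av f$, over textures that depend on at most $d$ coordinates.

At its best amplitude a texture has $\av f=-(\tau[\m]-t)_+^2N^2/(2P)$, and $P\ge N^2$. Hence
\begin{equation}
e_d(t)\ge-\tfrac12(\tau_d-t)_+^2,\qquad e_d(t)<0\iff t<\tau_d .
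\label{ed}
\end{equation}
Thus $\tau_d$ is the ordering temperature of the class. For $C>0$, an optimal dilation turns $\tau[\m]$ into $C^2/(KN)$.

The same $\tau_d$ results from localized fields in $H^1(\mathbb R^d)$, with averages read as integrals. Indeed, for $\chi\ge0$,
\[
q(\chi\m)=\chi^2q(\m)+\eta\,(2\chi u\nabla\chi\cdot\nabla u+u^2|\nabla\chi|^2).
\]
A slowly varying cutoff therefore changes $\tau[\m]$ arbitrarily little, and a field of compact support can be repeated periodically.

Two cases are elementary. In one dimension $|\n\cdot\curl\n|\le|\nabla\n|$, so $q\ge-u^2$, with equality for the helix $(\cos z,\sin z,0)$. Hence $\tau_1=1$ and $e_1=-\frac12(1-t)_+^2$. For $\eta\ge1$ the identity
\begin{equation}
Q(\m):=\av{|\nabla\m|^2+2\,\m\cdot\curl\m+u^2}=\|\dv\m\|^2+\|\curl\m+\m\|^2
\label{Q}
\end{equation}
gives $\tau_3=1$ and $e_3=e_1$, as is known \cite{wright}. From now on $0<\eta<1$, and $l>1$ is defined by $\eta=2/[l(l+1)]$.

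\begin{theorem}
The ordering temperatures satisfy $1=\tau_1<\tau_2<\tau_3<2$. More precisely:

(a) $\tau_2\ge1+(1-\eta)/8$ and $\tau_3\ge\tau_2+10^{-5}\sqrt\eta\,(1-\eta)^2$.

(b) $2(l+1)/(l+3)\le\tau_3\le 2l/(l+1)$.

(c) As $\eta\to0$, $\tau_2=2-2\sqrt\eta+O(\eta)$ and $\tau_3=2-\sqrt{2\eta}+O(\eta^{2/3})$.
\end{theorem}

\begin{theorem}
(a) For each $\eta$ there is a $\delta>0$ such that $e_3(t)<e_2(t)$ for $\tau_2-\delta<t<\tau_3$. In this interval every planar texture with $\av f<0$ has a negative second variation along a mode that is periodic in $z$.

(b) There is an absolute constant $c_0>0$ such that $e_3(t)<e_2(t)$ whenever $2-c_0/\eta<t<\tau_3$.
\end{theorem}

\begin{theorem}
There is a temperature $t_*<\eta$ such that the helix minimizes $\av f$ among all textures if and only if $t\le t_*$. With absolute constants $c_1,c_2>0$,
\[
c_1(1-\eta)/\eta\le1-t_*\le c_2(1-\eta)/\eta .
\]
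\end{theorem}

The mechanism behind Theorems 1(a) and 2(a) has a simple picture. Rotate the spins of a tube about its axis by an angle $\varphi(z)$. The chiral energy then changes by a term proportional to $\varphi'$. In a uniform tube this is a total derivative, and it only causes the twist known from the surfaces of films \cite{rybakov,meynell}. A soft magnet can make such surfaces in its interior, by twisting where the amplitude is large and unwinding where it is small. The gain grows with the in-plane weight of the magnetization, and the cost grows with $\eta$. We shall see that equilibrium within the plane forces the gain to exceed the cost for every $\eta<1$.

\section{Bounds on the ordering temperature}
\label{bounds}

\subsection{An upper bound for all textures}

We use the decomposition of $\nabla\n$ into four modes and the saddle-splay identity, both familiar from liquid crystals \cite{selinger}. Choose a local frame with $\n=\e_3$, and put $\mathbf p=\nabla u=p_\parallel\n+\mathbf p_\perp$. For $i,j\in\{1,2\}$ write
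\[
u\,\partial_in_j=\tfrac12\sigma\delta_{ij}+\tfrac12\omega\epsilon_{ij}+\Delta_{ij},\qquad u\,\partial_3n_j=B_j ,
\]
with $\Delta$ symmetric and traceless. Then $\m\cdot\curl\m=u\omega$ and $u^2|\nabla\n|^2=\frac12(\sigma^2+\omega^2)+|\Delta|^2+|\mathbf B|^2$. The quantity
\[
\mathcal N=(\dv\m)^2-\partial_im_j\,\partial_jm_i=\tfrac12(\sigma^2+\omega^2)-|\Delta|^2+2p_\parallel\sigma-2\,\mathbf p_\perp\cdot\mathbf B
\]
has zero average. Completing squares gives, for $0\le\kappa\le1$,
\begin{align}
q+\kappa\mathcal N+\frac{2u^2}{1+\kappa}={}&\frac{1+\kappa}2\Big[\Big(\sigma+\frac{2\kappa p_\parallel}{1+\kappa}\Big)^2+\Big(\omega+\frac{2u}{1+\kappa}\Big)^2\Big]+(1-\kappa)|\Delta|^2\nonumber\\
&+|\mathbf B-\kappa\mathbf p_\perp|^2+(\eta-\kappa^2)|\mathbf p_\perp|^2+\Big(\eta-\frac{2\kappa^2}{1+\kappa}\Big)p_\parallel^2 .
\label{sos}
\end{align}
For $\kappa=1/l$ the last coefficient vanishes, and $\eta-\kappa^2=\eta(l-1)/(2l)>0$. Averaging yields
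\begin{equation}
\tau_3\le\frac{2l}{l+1}=2-\tfrac12\big(\sqrt{\eta^2+8\eta}-\eta\big)\le2-\sqrt{2\eta}+\frac\eta2 .
\label{upper}
\end{equation}

The same decomposition shows that the new states carry skyrmion density. Let $\varrho=\n\cdot(\partial_1\n\times\partial_2\n)$, which is $4\pi$ times that density in the plane normal to $\n$. Since $2u^2\varrho=\frac12(\sigma^2+\omega^2)-|\Delta|^2$,
\[
q+u^2=\sigma^2+(\omega+u)^2+|\mathbf B|^2+\eta|\mathbf p|^2-2u^2\varrho .
\]
Therefore $2\av{u^2\varrho}\ge e_1-\av f$, which is positive for every texture that lies below the helix and the paramagnet.

\subsection{Three trial textures}

\emph{An amorphous state.} Let $\mathbf g$ be the centred Gaussian field whose covariance is that of a unit helix with random orientation and phase. This is a Gaussian Beltrami field \cite{enciso}. It is smooth and obeys $\curl\mathbf g=-\mathbf g$, $\dv\mathbf g=0$ and $\|\mathbf g\|=\|\nabla\mathbf g\|=1$. Hence $\partial_ig_j=-\frac12\epsilon_{ijk}g_k+\Sigma_{ij}$, with $\Sigma$ symmetric and $\|\Sigma\|^2=\frac12$.

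The covariance $\av{g_k\Sigma_{ij}}$ is a rotation-invariant tensor that is symmetric in $i,j$, so it vanishes. Thus $\Sigma$ and $\mathbf g$ at one point are independent. Write $\mathbf g=g\n$. Then $\nabla g=\Sigma\n$ and $\n\cdot\curl\n=-1$. At fixed $\mathbf g$, the means of $|\nabla g|^2$ and $g^2|\nabla\n|^2$ are $\frac16$ and $\frac12g^2+\frac13$.

Take $\m=g^l\n$. Gaussian integration gives $\av{g^{2l}}=\frac13(2l+1)\av{g^{2l-2}}$, so that
\[
C=N,\qquad \frac KN=\frac12+\frac{1+\eta l^2/2}{2l+1}=\frac12+\frac1{l+1}.
\]
Hence $\tau_3\ge C^2/(KN)=2(l+1)/(l+3)$. With Eq.~(\ref{upper}) this proves Theorem 1(b).

\emph{A square lattice.} Take $\m=(\sin y,\cos x,\sin x+\cos y)$. Here $\curl\m=-\m$ and $u^2=2(1+p)$ with $p=\sin x\cos y$. One finds $N=C=2$, $P=5$ and $K=2-(1-\eta)\|\nabla u\|^2$. The shift $x\to x+\pi$ reverses $p$, so
\[
\|\nabla u\|^2=\tfrac12\Big\langle\frac{|\nabla p|^2}{1+p}\Big\rangle=\tfrac12\Big\langle\frac{|\nabla p|^2}{1-p^2}\Big\rangle\ge\tfrac14 .
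\]
Thus $\tau_2\ge\tau[\m]\ge1+(1-\eta)/8$. At its best amplitude the lattice has $\av f=-\frac25(\tau[\m]-t)^2$. Since $\sqrt{5/4}-1<\frac18$,
\begin{equation}
e_2(t)<e_1(t)\qquad\text{for }\eta\le t\le1 .
\label{square}
\end{equation}

\emph{A single tube.} In cylindrical coordinates take $\n=\cos\theta\,\e_z-\sin\theta\,\e_\phi$ with the Belavin--Polyakov profile $\theta=2\arctan r$ \cite{bp}. Let $u^2=X^\gamma$, where $X=1/(1+r^2)$ and $\gamma>1$. Then
\[
|\nabla\n|^2=8X^2,\quad \n\cdot\curl\n=-4X^2,\quad |\nabla u|^2=\gamma^2X(1-X)u^2,\quad \sin^2\theta=4X(1-X).
\]
With $\int X^k\,d^2r=\pi/(k-1)$ we obtain
\begin{equation}
\tau^{(\gamma)}:=\frac{C^2}{KN}=\frac{16(\gamma-1)}{(\gamma+1)(8+\eta\gamma)},\qquad
s^{(\gamma)}:=\frac{\av{u^2\sin^2\theta}}N=\frac{4(\gamma-1)}{\gamma(\gamma+1)} .
\label{bp}
\end{equation}
The choice $\gamma=1+\sqrt{2(8+\eta)/\eta}$ gives
\begin{equation}
\frac1{\sqrt{\tau_2}}\le\frac{\sqrt{8+\eta}+\sqrt{2\eta}}4\le\frac1{\sqrt2}+\frac25\sqrt\eta .
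\label{t2low}
\end{equation}

\section{The instability of skyrmion tubes}
\label{tubes}

For a planar texture let $\m_\perp=(m_x,m_y)$ and $s=\|\m_\perp\|^2/N$. We first find the value of $s$ above which an axial modulation pays. We then show that nearly optimal planar textures lie above this value.

\subsection{Twisting a planar texture}

Let $\mathcal R_\varphi$ rotate spins about $\e_z$, and put
\begin{equation}
\mathbf M(x,y,z)=w(z)\,\mathcal R_{\varphi(z)}\m(x,y),\qquad w\ge0 .
\label{twist}
\end{equation}
The part of $\mathbf M\cdot\curl\mathbf M$ with $z$-derivatives is $-w^2\varphi'|\m_\perp|^2$. The remaining part is linear in $\m_\perp$. The average of $q(\mathbf M)$ over the plane is therefore
\begin{equation}
\eta Nw'^2+w^2\big[K+sN(\varphi'^2-2\varphi')-2C\cos\varphi-2C'\sin\varphi\big],
\label{reduced}
\end{equation}
where $C'$ is the value of $C$ for $\mathcal R_{\pi/2}\m$. The last term drops out when $w$ is even and $\varphi$ is odd.

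Let $\m$ be localized, with $N=1$ and $C>0$. Choose $\varphi=\alpha z$ with $\alpha>0$, and let $w^2$ be a normalized Gaussian of variance $\lambda^2$. Then $\int w'^2dz=1/(4\lambda^2)$ and $\int 2(1-\cos\varphi)w^2dz\le\alpha^2\lambda^2$. The best $\lambda$ gives
\begin{equation}
\tau_3\ge\tau[\m]+s(2\alpha-\alpha^2)-\alpha\sqrt{\eta C}.
\label{gain1}
\end{equation}
If $4s^2>\eta C$, the best $\alpha$ gives
\begin{equation}
\tau_3\ge\tau[\m]+\frac{(2s-\sqrt{\eta C})^2}{4s}.
\label{gain2}
\end{equation}

\subsection{The in-plane weight of optimal planar textures}

Consider a planar texture, extended or localized, with $N=1$ and $C>0$. Define
\[
\mathcal D=m_y\partial_x-m_x\partial_y,\qquad G=\|\nabla m_z\|^2,\qquad G'=\|u\nabla n_z\|^2,\qquad v=\av{u\,\mathcal Dn_z}/C .
\]
An integration by parts shows that $C=2\av{\mathcal Dm_z}$. In particular $0<s<1$. The Cauchy--Schwarz inequality gives
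\begin{equation}
sG\ge C^2/4,\qquad sG'\ge v^2C^2 .
\label{cs}
\end{equation}
Expanding $\mathcal Dm_z$ and $\n\cdot\curl\n$ gives two further identities,
\[
C(\tfrac12-v)=\av{n_z\mathcal Du},\qquad C(1-v)=-\av{m_zu\,(\partial_xn_y-\partial_yn_x)} .
\]
They imply $s\|\nabla u\|^2\ge C^2(\frac12-v)^2$ and $2(1-s)\|u\nabla\n_\perp\|^2\ge C^2(1-v)^2$. Now $K=G'+\eta\|\nabla u\|^2+\|u\nabla\n_\perp\|^2$. Using $x^2/s+y^2/(1-s)\ge(x+y)^2$ we find
\begin{equation}
\frac{\sqrt K}{C}\ge\sqrt{v^2+\eta(\tfrac12-v)^2}+\frac{|1-v|}{\sqrt2}.
\label{key}
\end{equation}

\begin{lemma}
Let planar textures with $N=1$ satisfy $\tau[\m]\to\tau_2$. Then $K\to\tau_2$, $C\to\tau_2$, and
\[
\liminf 4s^2\ge\eta\tau_2(1+\zeta),\qquad \zeta=(1-\eta)/81 .
\]
\end{lemma}

\emph{Proof.} Eventually $K<2C\le2\sqrt{2K}$, so $K\le8$ and $\|\nabla\m\|^2\le8/\eta$. From $\tau_2\ge C^2/K=\tau[\m]+(K-C)^2/K$ we get $K-C\to0$. Hence $K,C\to\tau_2$.

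Next deform $\m$ into $\m_\lambda=(\m_\perp,\lambda m_z)$. By the definition of $\tau_2$,
\[
F(\lambda)=K(\m_\lambda)-2\lambda C+\tau_2\,[s+\lambda^2(1-s)]\ge0,\qquad F(1)\to0 .
\]
The integrand of $K(\m_\lambda)$ is a quadratic form in $\nabla\m$. Its coefficients are smooth in $(\lambda,\n)$ on the compact set $[\frac12,\frac32]\times S^2$. So $F''$ is uniformly bounded there, and consequently $F'(1)\to0$.

To compute $F'(1)$, write $K=\|\nabla\m\|^2-(1-\eta)\|\nabla u\|^2$. At $\lambda=1$ the modulus changes at the rate $un_z^2$, and
\[
\nabla u\cdot\nabla(un_z^2)=|\nabla m_z|^2-u^2|\nabla n_z|^2 .
\]
Thus $\frac12F'(1)=\eta G+(1-\eta)G'-C+\tau_2(1-s)$, which gives
\begin{equation}
\eta G+(1-\eta)G'=\tau_2s+o(1).
\label{virial}
\end{equation}
We multiply by $s$ and use Eq.~(\ref{cs}):
\begin{equation}
4s^2\ge\tau_2\,[\eta+4(1-\eta)v^2]-o(1).
\label{s}
\end{equation}
It remains to keep $v$ away from zero. The right side of Eq.~(\ref{key}) is at least $\sqrt\eta(\frac12-v)+(1-v)/\sqrt2$. The left side tends to $1/\sqrt{\tau_2}$, which obeys Eq.~(\ref{t2low}). Therefore
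\[
\liminf v\ge\frac{\sqrt\eta}{10(\sqrt\eta+1/\sqrt2)}>\frac{\sqrt\eta}{18}.
\]
Inserting this in Eq.~(\ref{s}) proves the lemma. \hfill$\square$

\subsection{Proof of Theorem 1(a) and (c)}

The last term of Eq.~(\ref{gain2}) increases with $s$. Applied to a sequence as in Lemma 1, that equation gives
\[
\tau_3-\tau_2\ge\sqrt{\eta\tau_2}\,\frac{(\sqrt{1+\zeta}-1)^2}{2\sqrt{1+\zeta}}\ge\frac{\sqrt\eta\,\zeta^2}{8(1+\zeta)^{3/2}}\ge10^{-5}\sqrt\eta\,(1-\eta)^2 .
\]
With the square lattice of section \ref{bounds}, this proves part (a).

For part (c), let $\nu=[\sqrt2(\sqrt{1+2\eta}+\sqrt\eta)]^{-1}$. It satisfies $(2^{-1/2}+\nu\sqrt\eta)^2+\nu^2=1$. The square root in Eq.~(\ref{key}) is therefore at least $(2^{-1/2}+\nu\sqrt\eta)v+\nu\sqrt\eta(\frac12-v)$. It follows that $1/\sqrt{\tau_2}\ge2^{-1/2}+\nu\sqrt\eta/2$. Together with the first inequality of Eq.~(\ref{t2low}), this gives $\tau_2=2-2\sqrt\eta+O(\eta)$.

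Now dilate and normalize the tube of Eq.~(\ref{bp}) so that $N=1$ and $K=C=\tau^{(\gamma)}\le2$. Equation~(\ref{gain1}) with $\alpha=1$ gives
\[
\tau_3\ge\tau^{(\gamma)}+s^{(\gamma)}-\sqrt{2\eta}\ge2-\frac4{\gamma(\gamma+1)}-\frac{\eta\gamma}4-\sqrt{2\eta}.
\]
For $\gamma=3\eta^{-1/3}$ this is at least $2-\sqrt{2\eta}-\frac65\eta^{2/3}$. Equation~(\ref{upper}) is the matching upper bound. \hfill$\square$

For small $\eta$ we also learn something about the shape of the first ordered states. Equation~(\ref{sos}), with $\kappa=\sqrt\eta$ and with $\kappa=1/l$, gives
\[
\eta\,\frac{\|p_\parallel\|^2}N\ge\tau[\m]-\frac2{1+\sqrt\eta},\qquad
\eta\,\frac{l-1}{2l}\,\frac{\|\mathbf p_\perp\|^2}N\le\frac{2l}{l+1}-\tau[\m].
\]
Hence every texture with $\tau[\m]\ge\tau_3-\eta^{2/3}$ has $\|\mathbf p_\perp\|^2/\|p_\parallel\|^2=O(\eta^{1/6})$. Its amplitude varies almost entirely \emph{along} the magnetization. In an axisymmetric Bloch tube the opposite holds, since $p_\parallel=0$.

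\subsection{Proof of Theorem 2(a)}

For $\tau_2\le t<\tau_3$ we have $e_3<0=e_2$. For $t$ slightly below $\tau_2$, monotonicity in $t$ and Eq.~(\ref{ed}) give
\[
e_3(t)\le e_3(\tau_2)<-\tfrac12(\tau_2-t)^2\le e_2(t).
\]
To prove the instability, take any sequence $t\uparrow\tau_2$ and planar textures with $\av f=N(t-\tau[\m])+P/2<0$. Then $\tau[\m]\to\tau_2$ and $P/N\to0$, so Lemma 1 applies to $\m/\sqrt N$. In Eq.~(\ref{twist}) put $w=1+\varepsilon a_1\cos kz$ and $\varphi=\varepsilon a_2\sin kz$. By Eq.~(\ref{reduced}), $\av f$ is unchanged at first order. At second order it changes by $\varepsilon^2N/2$ times
\[
\big(\eta k^2+t-\tau[\m]+3P/N\big)a_1^2-4sk\,a_1a_2+(sk^2+C/N)\,a_2^2 .
\]
Since $s\le1$, the determinant of this form has upper limit at most
\[
\eta k^2(k^2+\tau_2)-\eta\tau_2(1+\zeta)k^2=\eta k^2(k^2-\tau_2\zeta).
\]
This is negative for $k^2=\tau_2\zeta/2$. As the sequence was arbitrary, the form has a negative direction for all such textures once $\tau_2-t$ is small enough. \hfill$\square$

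\section{The temperature range of the textures}
\label{range}

Following Wright and Mermin \cite{wright}, we put $\nabla'_i\n=\partial_i\n-\e_i\times\n$. Then $|\nabla'\n|^2=|\nabla\n|^2+2\,\n\cdot\curl\n+2$. With $\rho^2=2-t$,
\begin{equation}
f+\tfrac12\rho^4=u^2|\nabla'\n|^2+\eta|\nabla u|^2+W(u),\qquad W(u)=\tfrac12(u^2-\rho^2)^2 .
\label{shift}
\end{equation}

\subsection{Proof of Theorem 2(b)}

Far below the onset, a small modulation need not destabilize the tubes. We therefore take the profile of a planar texture along a line and use it as the axial profile of a stack of flat cells.

By Theorem 1 it suffices to treat $t<\tau_2$. Then $\rho^2\ge2/(l+1)\ge\sqrt\eta$ by Eq.~(\ref{upper}). Define
\[
R=(\eta\rho^2)^{1/6},\qquad \xi=\sqrt\eta/\rho=R^3/\rho^2 .
\]
We have $R\le\rho$, and so $\xi\le R$. The hypothesis is that $R$ is below an absolute constant.

\emph{Step 1: cells.} Tile the plane with squares of side $2L$, where $R\le L\le1$. In each square use $\n_0=\cos r\,\e_z-\sin r\,\e_\phi$, with $r$ measured from its centre. Let $\chi$ be the smaller of $1$ and the distance to the edge divided by $\xi$. Put $\mathbf M=\chi\,w(z)\,\mathcal R_{\varphi(z)}\n_0$. A direct calculation gives
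\begin{align*}
|\nabla'(\mathcal R_\varphi\n_0)|^2&=\Big(\frac{\sin r}r-\cos r\Big)^2+(\varphi'-1)^2\sin^2r+2(1-\cos\varphi)\Big(1+\frac{\sin2r}{2r}\Big)\\
&\le L^4+2L^2(\varphi'-1)^2+2\varphi^2 .
\end{align*}
The layer $\chi<1$ fills a fraction at most $2\xi/L$. In it, $\eta|\nabla\chi|^2=\rho^2$ and $W(\chi w)\le W(w)+\rho^2w^2$. For any statistically homogeneous pair $(w,\varphi)$ we obtain
\begin{equation}
\av{f(\mathbf M)}+\tfrac12\rho^4\le\big\langle\eta w'^2+2w^2\varphi^2+2L^2w^2(\varphi'-1)^2+W(w)\big\rangle+\Big(L^4+\frac{4R^3}L\Big)\av{w^2}.
\label{cells}
\end{equation}
The choice $w=\rho$, $\varphi=0$, $L=R$ is planar. It shows that
\begin{equation}
e_2+\tfrac12\rho^4\le7\rho^2R^2\qquad(\rho^2\ge\sqrt\eta,\ R\le1).
\label{e2up}
\end{equation}

\emph{Step 2: profiles along lines.} Let $\m$ be planar, and put $Y=\av{u^2|\nabla'\n|^2+\eta|\nabla u|^2}$. Note that $|\nabla'_z\n|=|\n_\perp|$. The functions $\Phi_x=-n_yn_z$ and $\Phi_y=n_xn_z$ obey $\Phi_x^2+\Phi_y^2\le|\n_\perp|^2$. For $i=x,y$, with no summation, they also obey
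\begin{equation}
|\partial_i\Phi_i-1|\le|\nabla'_i\n|+2|\n_\perp|^2,\qquad\text{so that}\qquad(\partial_i\Phi_i-1)^2\le8|\nabla'\n|^2 .
\label{phi}
\end{equation}
On a random line parallel to the $x$ axis, set $w(z)=u(\mu z,y)$ and $\varphi(z)=\Phi_x(\mu z,y)/\mu$, with $\mu^2=\sqrt2$. This is admissible because $we^{i\varphi}$ is a Lipschitz function of $\m$. Do the same along $y$, and average Eq.~(\ref{cells}) over the two choices. Its first two terms then contribute at most
\[
\tfrac12\mu^2\eta\|\nabla u\|^2+\mu^{-2}\|\m_\perp\|^2\le Y/\sqrt2 .
\]
The third contributes at most $16L^2Y$. For $L=R^{3/5}$ and small $R$, comparison with Eq.~(\ref{shift}) gives
\begin{equation}
e_3\le\av{f(\m)}-\tfrac14Y+5R^{12/5}N .
\label{slice}
\end{equation}

\emph{Step 3: a lower bound on $Y$.} Let $\m$ be so close to optimal among planar textures that $\av f\le e_2/2<0$. By Eq.~(\ref{e2up}) we may also assume $\av W\le8\rho^2R^2$. From $\av f\ge-\rho^2N+P/2$ we get $P\le2\rho^2N$ and $N\ge|e_2|/(2\rho^2)$.

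Put $H(u)=\min(u,\rho/2)^2$. Since $u^2\le16H+u^4/(4\rho^2)$, we have $\av H\ge N/32$. We also claim that
\[
\|H'(u)\|^2\le256\,NR^2/\rho^2 .
\]
If $N\ge\rho^2/2$, this follows from $\|H'\|^2\le4\av W/\rho^2\le32R^2$. If $N<\rho^2/2$, then $\av W\ge\rho^4/8$, so that $\rho^2\le64R^2$, and the claim follows from $\|H'\|^2\le4N$.

Let $\tilde\Phi$ be $\Phi_x$ truncated to $[-R,R]$. From $\av{\partial_x(H\tilde\Phi)}=0$ and $\rho\sqrt\eta=R^3$ we get
\[
\av{H\partial_x\tilde\Phi}\le R\,\|H'\|\sqrt{Y/\eta}\le16\sqrt{NY}/R .
\]
On the other hand, $H\le u^2$ and Eq.~(\ref{phi}) give $\av{H\partial_x\tilde\Phi}\ge\av H-Y/R^2-\sqrt{8NY}$. Thus $N/32\le Y/R^2+19\sqrt{NY}/R$, which implies $Y\ge10^{-6}R^2N$.

For $R$ below an absolute constant, the last term of Eq.~(\ref{slice}) is then at most $Y/8$. Letting $\av f\to e_2$ gives $e_3\le e_2-10^{-6}R^2|e_2|/(16\rho^2)<e_2$. \hfill$\square$

\subsection{Proof of Theorem 3}

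Let $t<1$ and write the magnetization as $\sqrt{1-t}\,\m$. Then
\begin{equation}
\frac{\av f-e_1}{1-t}=J+\eta\|\nabla u\|^2+\frac{1-t}2\|u^2-1\|^2,\qquad J=\av{u^2(|\nabla'\n|^2-1)}=Q-\|\nabla u\|^2,
\label{J}
\end{equation}
with $Q$ from Eq.~(\ref{Q}). The right side increases as $t$ decreases. The helix is therefore optimal on a closed half-line $t\le t_*$, if at all. Equation~(\ref{square}) gives $t_*<\eta$.

For $t\le1$ we have $e_1\ge-\frac12\rho^4+\frac12\rho^2$. By Eq.~(\ref{e2up}) the helix is not optimal if $R^2<1/14$. Hence $1-t_*\ge\max(1-\eta,\ 14^{-3}/\eta-1)$, which gives the lower bound of the theorem. For the upper bound we need the following lemma. In it and in its proof, $\Gamma$ denotes absolute constants.

\begin{lemma}
For every texture and every $0<\beta\le1$,
\[
J\ge-\beta\|\nabla u\|^2-(\Gamma/\beta)\|u^2-1\|^2 .
\]
\end{lemma}

For $\eta\le\frac12$ we apply the lemma with $\beta=\eta$. For $\eta>\frac12$ we write
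\[
J+\eta\|\nabla u\|^2=2(1-\eta)\big(J+\tfrac12\|\nabla u\|^2\big)+(2\eta-1)Q
\]
and apply it with $\beta=\frac12$. In both cases the right side of Eq.~(\ref{J}) is nonnegative once $1-t\ge c_2(1-\eta)/\eta$. This proves Theorem 3.

\emph{Proof of Lemma 2.} Replacing $u$ by $\min(u,2)$ increases neither norm on the right. It raises $J$ by at most $\av{(u^2-4)_+}\le\|u^2-1\|^2/12$. We may therefore assume $u\le2$. We may also assume $J<0$, that is, $Q<\|\nabla u\|^2$. Put
\[
\psi=u-1,\qquad\Lambda=\|\nabla u\|+\|\psi\|,\qquad E=\|\psi\|\Lambda .
\]
Since $|\psi|\le|u^2-1|$, it suffices to prove $J\ge-\Gamma E$.

Split $\m=\bb+\h$. Here $\bb$ is obtained with a smooth radial Fourier multiplier that takes values in $[0,1]$, equals $1$ for $|k|\le3$, and vanishes for $|k|\ge4$. Let $Z_{ij}=-\partial_i(\nabla^2)^{-1}h_j$. The kernels that produce $\bb$, its derivatives and $Z$ from $\m$ are integrable. So $\bb$, $\nabla\bb$, $\nabla^2\bb$, $\h$ and $Z$ are pointwise bounded by $\Gamma$. The symbol of $Q$ is at least $(|k|-1)^2$. Hence
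\[
Q(\h)\le Q(\m),\qquad\|\h\|+\|\nabla\h\|\le\Gamma\Lambda,\qquad\|Z\|\le\|\h\|/3 .
\]

Call a vector field $\mathbf X$ negligible if $|\av{\nabla u\cdot\mathbf X}|\le\Gamma E$. This holds if $|\mathbf X|\le\Gamma|\psi|$. By an integration by parts, it also holds if $\mathbf X$ is bounded and $\|\dv\mathbf X\|\le\Gamma\Lambda$. Since $\n=\m-\psi\n$, we may replace $\n$ by $\m=\bb+\h$ in the following three fields, all of which are negligible.

(i) $X_i=\n\cdot\partial_i\bb$. The part $\bb\cdot\partial_i\bb$ has divergence $\frac12\nabla^2(|\bb|^2-1)$. The spectrum of $|\bb|^2-1$ lies in $|k|\le8$, and its norm is at most $\Gamma(\|\psi\|+\|\h\|)$. The part $\h\cdot\partial_i\bb$ has divergence $\nabla\h:\nabla\bb+\h\cdot\nabla^2\bb$.

(ii) $X_i=Z_{ij}n_j$. The divergence of $Z_{ij}m_j$ is $Z:\nabla\bb+Z:\nabla\h-\h\cdot\m$.

(iii) $\mathbf X=\n\times\h$. The divergence of $\m\times\h=\bb\times\h$ is $\h\cdot\curl\bb-\bb\cdot\curl\h$.

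Now set $\Pi_{ij}=\partial_ih_j-n_j\partial_iu$. Because $n_j\partial_im_j=\partial_iu$, (i) gives
\[
\|\Pi\|^2=\|\nabla\h\|^2-\|\nabla u\|^2+O(E).
\]
By (iii), $|\av{\h\cdot\curl\h}|\le\sqrt2\,\|\h\|\|\Pi\|+\Gamma E$. Therefore
\[
J\ge Q(\h)-\|\nabla u\|^2\ge\|\Pi\|^2-2\sqrt2\,\|\h\|\|\Pi\|+\|\h\|^2-\Gamma E\ge\tfrac12\|\Pi\|^2-3\|\h\|^2-\Gamma E .
\]
Finally, (ii) gives $\|\h\|^2=\av{\nabla\h:Z}\le\frac13\|\Pi\|\|\h\|+\Gamma E$. So $\|\h\|^2\le\frac19\|\Pi\|^2+\Gamma E$, and hence $J\ge\frac16\|\Pi\|^2-\Gamma E\ge-\Gamma E$. \hfill$\square$

\section{The ordering temperature in real materials}
\label{real}

For MnSi, Ref.~\cite{supp} estimates $\eta\approx0.4$ and $T_h-T_C\approx0.46$~K. It uses $T_D-T_C\approx0.9$~K as the order of magnitude of the skyrmion interval. With the same input we have $l\approx1.79$, and Theorem 1(b) gives
\[
1.165\le\tau_3\le1.284 .
\]
The model therefore orders between about $0.08$~K and $0.13$~K above $T_h$, whatever texture it selects. The earlier limit $T_D$ allowed $0.46$~K. The lower value is already reached by the amorphous state of section \ref{bounds}. By Theorem 3, the ground state stays non-helical down to at least $0.27$~K below $T_h$.

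These numbers refer to the mean-field functional (\ref{f}). It omits anisotropy, dipolar forces and thermal fluctuations, and fluctuations are known to matter near the transition of MnSi \cite{janoschek}. The numbers thus constrain how much of a precursor region the softening $\eta<1$ can explain by itself.

\section{On the implications and limits of the results}
\label{broad}

The criterion of Ref.~\cite{rbp} is confirmed in full: textures with skyrmion density fall below the helix if and only if $\eta<1$. The same condition, however, makes parallel tubes unstable at their onset. In the bulk, a skyrmion lattice that is uniform along its axis is never the first ordered state. At any fixed $t<2$ it is not the ground state either, once $\eta$ is small enough. For small $\eta$, Theorems 2(b) and 3 show that the range in which three-dimensional textures win and the whole non-helical range both have width of order $1/\eta$ in $t$.

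Three questions remain open. First, we have not identified the optimal three-dimensional texture, which may be crystalline or amorphous. For moderate $\eta$ our results allow it to consist of curved or modulated tubes. Second, planar lattices are not excluded as ground states just above $t_*$. Third, the constants in Theorems 1(a), 2 and 3 are not optimized. The guaranteed gap $\tau_3-\tau_2$ is very small for real materials, and the proof gives a $c_0$ so small that Theorem 2(b) is a statement about the limit $\eta\to0$. Equation~(\ref{gain2}) gives a more direct estimate of the gain, since it needs only the averages $K$, $C$, $N$ and $s$ of a known planar solution.

\end{document}
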